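# A fixed point theorem for extended $L^2$ cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a product of finite groups act on a finite polyhedron with mirrors, for example by commuting reflections. Suppose that the common fixed set of $k$ of the factors has non-zero Euler characteristic. We prove that the spectral density of the universal covering near zero is at least $\lambda^k$, up to a logarithmic factor. Hence the extended $L^2$ cohomology has either a non-zero projective part or a torsion part with Novikov–Shubin number at most $k$. Nothing is assumed about the fundamental group, and the exponent is sharp. We deduce a quantitative zero-in-the-spectrum theorem for the aspherical manifolds given by the reflection trick. We also bound the Novikov–Shubin numbers of right-angled Coxeter groups and buildings by the order of a pole of the growth series. The proof rests on a stability theorem for the spectral density under a deformation of the trace.

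---

The extended $L^2$ cohomology of a finite polyhedron $M$ has a projective part, measured by the $L^2$ Betti numbers, and a torsion part, measured by the Novikov–Shubin numbers [Fa], [NS], [GS]. Both vanish exactly when zero lies outside the spectrum of the Laplacians on the universal covering. M. Farber and S. Weinberger [FW] showed that this can happen for closed manifolds of every dimension at least six. It is therefore natural to ask which topological data force the extended cohomology to be non-zero, and how large they force it to be.

The simplest such datum is $\chi(M)\neq0$. Deeper criteria come from higher index theory; see the survey of J. Lott [L]. These generally need a hypothesis on the fundamental group, such as injectivity of the reduced assembly map, which can fail [O]. Moreover, the non-vanishing of a $K$-theory class does not by itself estimate a Novikov–Shubin number.

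In this paper we show that Euler characteristics of fixed sets give such estimates for all fundamental groups. In the case of reflections the main result, Theorem 4.3, reads as follows.

*Let commuting reflections act on $M$, and suppose that the common fixed set of $k$ of them has non-zero Euler characteristic. Then, for small $\lambda$, the von Neumann dimension of the spectral subspace $[0,\lambda^2]$ of the Laplacian on the universal covering is at least $c\,(\lambda/\log\lambda^{-1})^k$.*

The case $k=0$ is the classical criterion. In many examples, Coxeter groups among them, the mere presence of zero in the spectrum can also be obtained from $K$-theory. The new content is the estimate, with a sharp exponent and no condition on the group.

The general plan is that of M. Gromov's argument in [G]: perturb the operator so that an index becomes non-zero. We use the Hecke deformation of J. Dymara [Dy] and of M. Davis, J. Dymara, T. Januszkiewicz and B. Okun [DDJO], who also computed its Euler characteristic. The difficulty is that the deformation changes the von Neumann algebra and its trace. Two nearby projections in different algebras need not have comparable dimensions, so a norm perturbation argument does not compare the spectral densities. We overcome this by a linear bound on the change of the operator norm under the deformation (Proposition 3.2). Its starting point, the expansion of a right-angled Hecke operator over sets of commuting reflections, is a geometric form of a decomposition used by M. Caspers [C] and by M. Caspers, M. Klisse and N. Larsen [CKL].

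These results fall short of the zero-in-the-spectrum conjecture for arbitrary closed aspherical manifolds, which is not decided here.

In §1 we describe the actions under consideration, and in §2 the deformation. The norm estimate is proved in §3 and the main theorems in §4. Applications and examples are in §5.

## §1. Polyhedra with mirrors

In this section we fix the notation and compute the cochain complex of the universal covering.

**1.1. Spectral functions.** Let $M$ be a finite connected polyhedron with fundamental group $\pi$. Write $b^j$ for its $L^2$ Betti numbers and $F^j(\lambda)$ for the spectral density function of the torsion part of its $j$-th extended cohomology. The Novikov–Shubin number of this torsion part is
$$\mathfrak{ns}^j=\liminf_{\lambda\to0}\frac{\log F^j(\lambda)}{\log\lambda}.$$
Let $N(\lambda)$ be the $\pi$-dimension of the spectral subspace $[0,\lambda^2]$ of the combinatorial Laplacian of $\widetilde M$, summed over all degrees. Then
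$$N(\lambda)=\sum_j b^j+2\sum_jF^j(\lambda).\tag{1-1}$$
A change of the invariant scalar products on the cochains replaces each $F^j$ by a dilatationally equivalent function ([GS]; [Fa], 3.8). This does not affect any statement below.

**1.2. Definition.** Let $K$ be a finite connected regular cell complex with non-empty subcomplexes $K_1,\dots,K_n$, called *mirrors*. Let $A_1,\dots,A_n$ be finite groups of orders $d_i\ge2$, and put $A=\prod A_i$. Define
$$M=(A\times K)/\sim,\qquad (a,x)\sim(a',x)\iff a^{-1}a'\in\prod_{i:\,x\in K_i}A_i .$$
We say that $A$ *acts on $M$ with mirrors*. When all $d_i=2$, this is an action by commuting reflections.

For $I\subset\{1,\dots,n\}$, let $M^I$ be the set of points fixed by all $A_i$ with $i\in I$. For a cell $c$ of $K$ put $I(c)=\{i:c\subset K_i\}$. We will use the polynomial
$$\chi(t)=\sum_c(-1)^{\dim c}\prod_{i\in I(c)}t_i .\tag{1-2}$$

**1.3. Lemma.** *If $t_i=d_i^{-1}+x_i$, then*
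$$\chi(t)=\sum_I\ \chi(M^I)\prod_{i\notin I}d_i^{-1}\prod_{i\in I}x_i .$$

*Proof.* A cell $c$ has $\prod_{i\notin I(c)}d_i$ translates in $M$, and they lie in $M^I$ exactly when $I\subset I(c)$. Now expand (1-2). $\square$

**1.4. The universal covering.** We recall the construction of [D1], [D2]. Let $\Gamma=\pi_1(K)$. Let $S_i$ be the set of components of the preimage of $K_i$ in $\widetilde K$, and let $S$ be the disjoint union of the $S_i$. An element of $S_i$ has *colour* $i$. Two distinct elements of $S$ are *adjacent* if they intersect. Adjacent elements have different colours.

For $s\in S_i$ let $A_s$ be a copy of $A_i$. Let $\mathbb G$ be the group generated by the $A_s$, subject to the relations that $A_s$ and $A_{s'}$ commute when $s$ and $s'$ are adjacent. The group $\widehat G=\mathbb G\rtimes\Gamma$ acts on
$$U=(\mathbb G\times\widetilde K)/\sim,$$
where the equivalence relation is defined as in 1.2. The stabilizer of $(1,x)$ is $\prod_{s\ni x}A_s$. It injects under the homomorphism $\widehat G\to A$ that is trivial on $\Gamma$. Hence the kernel $\pi$ of this homomorphism acts freely on $U$, with quotient $M$.

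The space $U$ is connected, and it is also simply connected. To see this, lift $\widetilde K$ to the universal covering of $U$. Lift each $A_s$ so that it fixes the lift of the connected set $s$. For adjacent $s,s'$ these lifts commute, since a deck transformation with a fixed point is trivial. So $\mathbb G$ acts on the universal covering of $U$, and this action provides a section. Thus $U=\widetilde M$.

**1.5. The cochain complex.** Choose an oriented lift $\tilde c$ of each cell $c$ of $K$, and let $S(c)=\{s:\tilde c\subset s\}$. This set contains exactly one element of each colour in $I(c)$. Let $B$ be the coboundary matrix of $\widetilde K$:
$$B_{cc'}=\sum_{\gamma\in\Gamma}[\tilde c:\gamma\tilde c']\,\gamma,\qquad B^2=0.$$

To a cochain $f$ on $U$ associate the functions $f_c(g)=f(g^{-1}\tilde c)$ on $\widehat G$. This identifies the $L^2$ cochains with
$$\bigoplus_c\ \Big(\prod_{s\in S(c)}\hat e_s\Big)\,\ell^2(\widehat G),\qquad \hat e_s=|A_s|^{-1}\sum_{a\in A_s}a .\tag{1-3}$$
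The coboundary becomes left multiplication by $B$. The scalar product differs from the usual one by a constant factor on each orbit of cells. Dimensions over $\pi$ are $|A|$ times dimensions over $\widehat G$.

## §2. Deformation of the trace

Here we place (1-3) in a continuous family of complexes over finite von Neumann algebras. For trivial $\Gamma$ this is the family of [Dy], [DDJO]. We give the details, since $S$ may be infinite.

**2.1. Walls.** Let $W$ be the right-angled Coxeter group generated by $S$, in which adjacent generators commute. Put $G=W\rtimes\Gamma$. For $g=\gamma w$, let $\ell(g)$ be the word length of $w$, and let $\ell_i(g)$ be the number of letters of colour $i$ in a reduced word for $w$. The latter is well defined, because two reduced words for $w$ differ by commutations.

A *wall* is a conjugate $r\in W$ of a generator. It has the colour of that generator. Its two *sides* are
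$$E_r=\{x\in G:\ \ell(xr)<\ell(x)\}$$
and the complement of $E_r$. The complement contains $1$.

We use the following standard facts about the Davis complex [D2]. Each reduces to the case of finite $S$.

1. The points $x$ and $sx$ are separated by exactly one wall, $r=x^{-1}sx$. Moreover, $x\in E_r$ if and only if $\ell(sx)<\ell(x)$. No wall separates $x$ from $\gamma x$ for $\gamma\in\Gamma$.
2. The path from $x$ to $gx$ given by a reduced word for $g$ crosses no wall twice. In particular, exactly $\ell_i(g)$ walls of colour $i$ separate $x$ from $gx$.
3. Right multiplication by $v\in W$ carries the sides of $r$ to the sides of $v^{-1}rv$. Right multiplication by $r$ interchanges the sides of $r$.
4. Two distinct commuting walls are simultaneously conjugate to adjacent generators. They therefore have different colours, and each preserves both sides of the other.
5. If two walls do not commute, then one of the four intersections of their sides is empty.

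**2.2. The algebras.** Let $q\in(0,\infty)^n$, and put $p_i=q_i^{1/2}-q_i^{-1/2}$. For $s\in S_i$ define a bounded self-adjoint operator on $\ell^2(G)$ by
$$u_s\delta_x=\begin{cases}\delta_{sx},&\ell(sx)>\ell(x),\\ \delta_{sx}+p_i\delta_x,&\ell(sx)<\ell(x).\end{cases}$$
Let $\Gamma$ act by left translations. Then $u_s^2=1+p_iu_s$ and $\gamma u_s\gamma^{-1}=u_{\gamma s\gamma^{-1}}$. By (1), the operators $u_s$ and $u_{s'}$ commute when $s$ and $s'$ are adjacent.

For $g=\gamma s_1\cdots s_l$, with the word reduced, we may therefore put
$$T_g=T_g(q)=\gamma u_{s_1}\cdots u_{s_l}.$$
These operators span a $*$-algebra $\mathcal H_q$, and they satisfy $T_g^*=T_{g^{-1}}$ and $T_g\delta_1=\delta_g$.

The state $\tau(a)=\langle a\delta_1,\delta_1\rangle$ is a trace on $\mathcal H_q$, since $\tau(T_gT_h)$ equals $1$ when $gh=1$ and $0$ otherwise. As $\delta_1$ is cyclic, $\tau$ extends to a faithful normal trace on the weak closure $\mathcal N_q$. We extend $\tau$ to matrices by summing the diagonal entries.

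**2.3. The complexes.** For $s\in S_i$, the operator
$$e_s=\frac{1+q_i^{1/2}u_s}{1+q_i}$$
is a projection. Put $e_c=\prod_{s\in S(c)}e_s$. Then
$$\tau(e_c)=\prod_{i\in I(c)}t_i,\qquad t_i=(1+q_i)^{-1}.$$

Let $\nu$ be the number of cells of $K$, and let $e=\operatorname{diag}(e_c)$ act on $\ell^2(G)^\nu$. Every mirror containing a cell contains its faces, so $Be=eBe$. Thus $\partial=Be$ makes the range of $e$ a cochain complex.

Let $\Delta_q^j$ be its Laplacian in degree $j$. Let $N^j_q(\lambda)$ be the trace of the spectral projection of $\Delta^j_q$ for $[0,\lambda^2]$. The number $N^j_q(0)$ is the $j$-th weighted $L^2$ Betti number.

**2.4. Proposition.**

*(a) $\sum_j(-1)^jN^j_q(0)=\chi(t)$.*

*(b) If $q_i=d_i-1$ for all $i$, then $|A|\sum_jN^j_q(\lambda)$ is the function $N(\lambda)$ of $M$, computed with the scalar products of 1.5.*

*Proof.* By polar decomposition, the range projections of $\partial$ and $\partial^*$ in adjacent degrees have equal traces. The alternating sum in (a) therefore equals $\sum_c(-1)^{\dim c}\tau(e_c)=\chi(t)$.

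For (b), put $v_s=q_i^{-1/2}\sum_{a\in A_s\setminus\{1\}}a\in\mathbb C\widehat G$. These self-adjoint elements satisfy the relations listed in 2.2, which determine the multiplication in $\mathcal H_q$. Hence $T_g\mapsto\gamma v_{s_1}\cdots v_{s_l}$ is a $*$-homomorphism, and it sends $e_s$ to $\hat e_s$. It preserves the trace, because a non-empty reduced word in a graph product is not the identity. So the Laplacians of 2.3 and of (1-3) have the same moments, and therefore the same spectral measures. $\square$

## §3. Folding along walls

In this section we compare operators which have the same coefficients but belong to different algebras $\mathcal H_q$.

For $g,x\in G$ put
$$Z(g,x)=\{r:\ x\in E_r,\ gx\notin E_r\}.$$
Call a finite set $\sigma$ of pairwise commuting walls a *clique*; the empty set is allowed. Let $r_\sigma$ be the product of its elements. Let $p^\sigma$ be the product of the numbers $p_i$ over its colours, which are distinct by (4).

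**3.1. Lemma.** *For all $g,x\in G$,*
$$T_g\delta_x=\sum_{\text{cliques }\sigma\subset Z(g,x)}p^\sigma\,\delta_{gxr_\sigma}.\tag{3-1}$$

*Proof.* Left multiplication of $g$ by an element of $\Gamma$ preserves the formula, so we argue by induction on $\ell(g)$. Assume (3-1) for $g$, and let $\ell(sg)>\ell(g)$.

Put $y=gx$ and $r=y^{-1}sy$. By (2), $x$ and $y$ lie on the same side of $r$. Hence $Z(sg,x)$ equals $Z(g,x)\cup\{r\}$ if $y\in E_r$, and $Z(g,x)$ otherwise.

Fix a clique $\sigma\subset Z(g,x)$. Put $z=yr_\sigma$ and $r'=r_\sigma rr_\sigma$. By (1), $u_s\delta_z$ equals $\delta_{sz}$, plus the extra term $p^{\{r\}}\delta_z$ if $z\in E_{r'}$. The term $\delta_{sz}$ is the term of $\sigma$ in the formula for $sg$. It remains to identify the extra terms.

Suppose that $r$ commutes with every wall of $\sigma$. Then $r'=r$, and by (4) the extra term occurs exactly when $y\in E_r$. Since $z=sgx\,r_{\sigma\cup\{r\}}$, it is the term of the clique $\sigma\cup\{r\}$.

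Suppose instead that some $\rho\in\sigma$ does not commute with $r$. Let $Y$ be the side of $r$ containing $sy$. We have
$$x\in E_\rho\setminus Y,\qquad y\notin E_\rho\cup Y,\qquad sy\in Y\setminus E_\rho .$$
By (5), $Y\cap E_\rho=\emptyset$. By (3) and (4), it follows that $Yr_\sigma\subset E_\rho$. Thus the side $Yr_\sigma$ of $r'$ does not contain $1$, so it is $E_{r'}$. Since $z\notin Yr_\sigma$, there is no extra term. $\square$

Let $a=(a_g)_{g\in G}$ be a finitely supported family of complex $\nu\times\nu$ matrices, and write
$$a[q]=\sum_g a_g\otimes T_g(q).$$
We say that $a$ has *range at most* $m$ if $\ell_i(g)\le m$ for every $i$ and every $g$ in its support. Range is subadditive under multiplication in $\mathcal H_q$. The quantity
$$\tau\big(a[q]^*a[q]\big)=\sum_g\operatorname{Tr}(a_g^*a_g)\tag{3-2}$$
does not depend on $q$.

For two parameters $q,q'$, put $\eta(q,q')=\max_i|p_i-p_i'|$.

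**3.2. Proposition.** *If $a$ has range at most $m$, where $m\ge1$ is an integer, then*
$$\|a[q']-a[q]\|\le\big((1+m\,\eta(q,q'))^n-1\big)\,\|a[q]\| .$$

*Proof.* We may change one coordinate at a time. It therefore suffices to prove
$$\|a[q']-a[q]\|\le m\,|p_i'-p_i|\,\|a[q]\|$$
when $q$ and $q'$ differ only in the $i$-th coordinate.

A clique contains at most one wall of colour $i$. So (3-1) gives
$$a[q']-a[q]=(p_i'-p_i)\sum_{r\text{ of colour }i}\Phi_r,$$
where
$$\Phi_r(\xi\otimes\delta_x)=\sum_g\ \sum_{\substack{\text{cliques }\sigma\subset Z(g,x)\\ \sigma\ni r}}p^{\sigma\setminus\{r\}}\,a_g\xi\otimes\delta_{gxr_\sigma}.$$
These sums are finite on each basis vector. We first bound each $\Phi_r$, and then show that the $\Phi_r$ fall into $m$ families with disjoint supports.

*Step 1: $\|\Phi_r\|\le\|a[q]\|$.* Let $z$ be a shortest element of $E_r\cap W$, and put $o=zr$. A shortest path from $1$ to $z$ crosses $r$ at its last step. So $r$ is the only wall separating $o$ from $z$.

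Let $\rho\ne r$ commute with $r$. If $z\in E_\rho$, then $z\rho$ would be a shorter element of $E_r$. Hence $z\notin E_\rho$, and so $o\notin E_\rho$.

For any wall $\rho$, denote by $E^o_\rho$ its side not containing $o$. We have shown that
$$E^o_\rho=E_\rho\quad\text{for every }\rho\text{ commuting with }r,\text{ including }\rho=r.\tag{3-3}$$

For $v\in W$ let $R_v$ be the unitary $\delta_x\mapsto\delta_{xv}$. By (3), the operator $R_oT_gR_o^{-1}$ is given by (3-1) with $E^o_\rho$ in place of $E_\rho$. We determine which terms of this formula pass from a point $x\in E_r$ to a point outside $E_r$.

- If $r\in\sigma$, the endpoint $gxr_\sigma$ lies in $E_r$.
- Suppose that some $\rho\in\sigma$ does not commute with $r$. The points $o,z,x$ lie in three different intersections of sides of $r$ and $\rho$. By (5), $E^o_\rho\subset E_r$. The endpoint lies in $E_\rho^o$, and hence again in $E_r$.
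- Otherwise $\sigma\cup\{r\}$ is a clique with $r\notin\sigma$. By (4), the endpoint lies outside $E_r$ exactly when $gx\notin E_r$.

By (3-3), the surviving terms correspond exactly to the cliques $\sigma\cup\{r\}\subset Z(g,x)$. If $P_r$ denotes the projection onto the vectors supported in $E_r$, we obtain
$$\Phi_r=R_r(1-P_r)\,R_o\,a[q]\,R_o^{-1}P_r .$$
This proves Step 1.

*Step 2: supports.* For a wall $r$ of colour $i$, let $h(r)$ be the number of walls $\rho$ of colour $i$ with $E_r\subset E_\rho$. For a given $x$, the walls $\rho$ of colour $i$ with $x\in E_\rho$ have nested sides, by (4) and (5). There are $\ell_i(x)$ of them, and $h$ takes the values $1,\dots,\ell_i(x)$ on them, once each. Put
$$X_r=\{x\in E_r:\ \ell_i(x)<h(r)+m\}.$$

Consider a term of $\Phi_r$ leading from $x$ to $y=gxr_\sigma$. We have $x\in E_r$ and $gx\notin E_r$. So all $\ell_i(x)-h(r)+1$ walls $\rho$ of colour $i$ with $x\in E_\rho\subset E_r$ separate $x$ from $gx$. By (2) there are at most $m$ of them, which means that $x\in X_r$.

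Likewise $y\in E_r$, while $g^{-1}y=xr_\sigma\notin E_r$. The same count gives $y\in X_r$. Thus $\Phi_r$ is supported in $X_r$ on both sides.

If $x\in X_r$, then $\ell_i(x)-m<h(r)\le\ell_i(x)$. So $x$ and the residue of $h(r)$ modulo $m$ determine $r$. The sets $X_r$ belonging to one residue class are therefore disjoint. By Step 1, the sum of the corresponding $\Phi_r$ has norm at most $\|a[q]\|$. There are $m$ residue classes. $\square$

## §4. The spectral density near zero

We now show that changing the parameter by $\varepsilon$ hardly affects the spectral density at scales larger than $\varepsilon$. The main theorem then follows from Proposition 2.4.

**4.1. Lemma.** *Let $R\ge2$, $0<\mu<1$, and let $l\ge1$ be an integer. There is an even real polynomial $f$ of degree $2l$ such that, on $[-R,R]$,*
$$|f(x)|\le1,\qquad |f(x)-1|\le\frac{4l|x|}{R},\qquad |f(x)|\le2e^{-2l\mu/R}\ \text{ for }|x|\ge\mu .$$

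*Proof.* Let $\mathcal C_l$ be the Chebyshev polynomial. Put
$$y(x)=\frac{R^2+\mu^2-2x^2}{R^2-\mu^2},\qquad f(x)=\frac{\mathcal C_l(y(x))}{\mathcal C_l(y(0))}.$$
For $\mu\le|x|\le R$ we have $|y(x)|\le1$, and for $|x|\le\mu$ we have $1\le y(x)\le y(0)$. Also $y(0)=\cosh\theta$, where $\theta=\log\frac{R+\mu}{R-\mu}\ge2\mu/R$. This gives the first and third bounds.

Bernstein's inequality gives $|f'(x)|\le2l/\sqrt{R^2-x^2}$. Since $f(0)=1$, the second bound follows for $|x|\le R/2$. For larger $|x|$ it follows from the first. $\square$

**4.2. Theorem.** *For every compact set $\mathcal Q\subset(0,\infty)^n$ there is a constant $C$ with the following property. Let $q,q'\in\mathcal Q$, let $\varepsilon>0$ satisfy $\eta(q,q')\le\varepsilon$, and let $0\le\lambda\le\varepsilon$ and $0<\mu<1$. Then, in every degree $j$,*
$$N^j_{q'}(\lambda)\le4N^j_q(\mu)+Ce^{-\mu/(C\varepsilon)}.\tag{4-1}$$

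*Proof.* Consider the self-adjoint operator
$$D_q=\partial+\partial^*+(1-e)\in M_\nu(\mathcal H_q).$$
It has range at most $1$. Its square preserves the degree. The square equals the Laplacian on the range of $e$, and the identity on the orthogonal complement.

The formulas in 2.2 and 2.3 give constants $R\ge2$ and $C_1$ such that, on $\mathcal Q$,
$$\|D_q\|\le R,\qquad \|D_q-D_{q'}\|\le C_1\eta(q,q').$$
Fix $0<c<1$ so small that
$$(1+2c)^n-1\le\tfrac14,\qquad \frac{4c(1+C_1)}{R}\le\tfrac14 .$$
Since $N^j_{q'}\le\nu$, inequality (4-1) holds for $\varepsilon>c$ once $C$ is large. Assume $\varepsilon\le c$, and put $l=\lfloor c/\varepsilon\rfloor\ge c/(2\varepsilon)$.

Take $f$ from Lemma 4.1, and let $\Pi$ be the projection onto the coordinates of degree $j$. Define the family $a$ by
$$a[q]=\Pi f(D_q).$$
As $f$ is even, $\Pi$ commutes with $f(D_q)$. The family $a$ has range at most $2l$, and $\|a[q]\|\le1$. Proposition 3.2 gives
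$$\|a[q']-a[q]\|\le\tfrac14 .$$

Let $Q\in M_\nu(\mathcal N_{q'})$ be the spectral projection of $\Delta^j_{q'}$ for $[0,\lambda^2]$. Then $\Pi Q=Q$ and $\|D_{q'}Q\|\le\lambda$, so $\|D_qQ\|\le(1+C_1)\varepsilon$. The second bound in Lemma 4.1 gives
$$\|(a[q]-1)Q\|\le\frac{4l}{R}\,\|D_qQ\|\le\tfrac14 .$$
Consequently $\|(a[q']-1)Q\|\le\frac12$.

The operators $a[q']$ and $Q$ lie in the same finite von Neumann algebra. We may therefore take traces and apply the Cauchy–Schwarz inequality:
$$\tfrac12\tau(Q)\le|\tau(Q\,a[q']\,Q)|\le\tau(Q)^{1/2}\,\tau\big(a[q']^*a[q']\big)^{1/2}.$$
By (3-2), the last trace can be computed at the parameter $q$. Hence
$$N^j_{q'}(\lambda)=\tau(Q)\le4\,\tau\big(\Pi f(D_q)^2\big)\le4N^j_q(\mu)+16\,\nu\,e^{-4l\mu/R}.$$
Since $l\ge c/(2\varepsilon)$, this proves (4-1). $\square$

**4.3. Theorem.** *Let $A=A_1\times\dots\times A_n$ act with mirrors on a finite connected polyhedron $M$. Suppose that $\chi(M^I)\ne0$ for some $I$ with $|I|=k$. Then there is $c>0$ such that*
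$$N(\lambda)\ge c\Big(\frac{\lambda}{\log(1/\lambda)}\Big)^{k}\tag{4-2}$$
*for all sufficiently small $\lambda>0$. In particular, either $b^j\ne0$ for some $j$, or $\mathfrak{ns}^j\le k$ for some $j$. In the second case the corresponding torsion object has capacity at least $1/k$.*

*Proof.* We may assume that $I$ is minimal, under inclusion, among the sets with $\chi(M^I)\ne0$; passing to a subset only strengthens (4-2). If $I$ is empty, some $b^j$ is non-zero and there is nothing to prove.

Put $q_i=d_i-1$. For small $x>0$, define $q'$ by
$$t_i'=d_i^{-1}+x\quad(i\in I),\qquad t_i'=d_i^{-1}\quad(i\notin I).$$
Then $\eta(q,q')\le C'x$. By the minimality of $I$, only one term of the sum in Lemma 1.3 survives. So $|\chi(t')|=\kappa x^k$ with $\kappa>0$, and Proposition 2.4(a) gives
$$\sum_jN^j_{q'}(0)\ge\kappa x^k .$$

Apply Theorem 4.2 with $\lambda=0$ and $\varepsilon=C'x$, and sum over $j$. With a new constant $C''$, we obtain
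$$\kappa x^k\le4\sum_jN^j_q(\mu)+C''e^{-\mu/(C''x)} .$$
Now choose
$$x=\frac{\mu}{C''(k+1)\log(1/\mu)} .$$
The error term equals $C''\mu^{k+1}$, which is $o(x^k)$ as $\mu\to0$. Proposition 2.4(b) now yields (4-2).

Suppose finally that all $b^j$ vanish. By (1-1), some $F^j$ satisfies a bound of the form (4-2) along a sequence $\lambda\to0$. Then $\mathfrak{ns}^j\le k$. $\square$

## §5. Applications

We apply Theorem 4.3 to three familiar constructions and then show that its exponent is optimal.

**5.1. Corollary.** *Let $K$ be a finite connected polyhedron and $L$ a subpolyhedron with $\chi(L)\ne0$. Then the double $K\cup_LK$ has a non-zero $L^2$ Betti number or a Novikov–Shubin number at most $1$.*

*Proof.* Take $n=1$, $A_1=\mathbb Z/2$ and $K_1=L$. $\square$

**5.2. The reflection trick.** Let $K$ be a compact aspherical triangulated $d$-manifold whose boundary is a non-empty flag complex. Take as mirrors the cells of $\partial K$ dual to its vertices, and let all $A_i=\mathbb Z/2$. Davis [D1], [D2] showed that $M$ is a closed aspherical manifold. Its fundamental group retracts onto $\pi_1(K)$, which can be any group with a finite classifying space.

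**5.3. Corollary.** *Every closed aspherical $d$-manifold obtained as in 5.2 satisfies*
$$N(\lambda)\ge c\,\big(\lambda/\log\lambda^{-1}\big)^d$$
*for small $\lambda$. Thus it has a non-zero $L^2$ Betti number or a Novikov–Shubin number at most $d$.*

*Proof.* Let $I$ be the vertex set of a top-dimensional simplex of $\partial K$. The corresponding $d$ mirrors meet in a single point. So $M^I$ is finite and non-empty. $\square$

**5.4. Growth series.** Let $L$ be a finite flag complex with vertices $1,\dots,n$, and let $W_L$ be the associated right-angled Coxeter group. Its growth series is a rational function, given by
$$\frac1{W_L(q)}=\sum_T\Big(\frac{-q}{1+q}\Big)^{|T|},$$
where $T$ runs over the simplices of $L$, including the empty one [D2].

Let $K$ be the set of $x\in[0,1]^n$ for which $\{i:x_i<1\}$ is such a simplex, with mirrors $K_i=\{x_i=0\}$. Both $K$ and its mirrors are contractible. Hence $\widehat G$ is the graph product of the $A_i$ over $L$, and $\widetilde M$ is its right-angled building. Counting the cubes of $K$ gives
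$$\chi(t)=\sum_T\prod_{i\in T}(t_i-1).$$
In particular, $\chi(t,\dots,t)=1/W_L(q)$ for $t=(1+q)^{-1}$.

**5.5. Corollary.** *Consider a graph product over $L$ of groups of order $q+1$. Let $k\ge0$ be the order of the pole of $W_L$ at the point $q$. Then the graph product has a non-zero $L^2$ Betti number or a Novikov–Shubin number at most $k$. For $q=1$ this applies to the Coxeter group $W_L$ itself.*

*Proof.* The polynomial $\chi(t,\dots,t)$ vanishes to order exactly $k$ at $t=(1+q)^{-1}$. By Lemma 1.3, $\chi(M^I)\ne0$ for some $I$ with $|I|=k$. The group $\pi$ has finite index in the graph product, so Theorem 4.3 applies. $\square$

When $L$ is a flag triangulation of $S^{d-1}$, let $\gamma(z)=\sum\gamma_iz^i$ be its $\gamma$-polynomial [Ga]. Then
$$\frac1{W_L(q)}=(1+q)^{-d}\sum_i\gamma_i(-q)^i(1-q)^{d-2i}.$$
So at $q=1$ the bound in Corollary 5.5 is $k=d-2\deg\gamma$.

**5.6. Examples.**

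(a) *The exponent is sharp for every $k$.* Let $M$ be the product of the torus $T^k$ with any number of closed hyperbolic surfaces, and reflect each circle factor. The common fixed set has non-zero Euler characteristic. The Laplacian of a hyperbolic surface has a non-zero kernel and a gap above zero, and the density of $T^k$ is of order $\lambda^k$. Hence all $b^j$ vanish and $N(\lambda)\asymp\lambda^k$.

(b) *Sharpness is not confined to products.* Let $K$ be the right-angled hyperbolic dodecahedron, with its faces as mirrors. The fixed set of each reflection is a union of closed hyperbolic surfaces, so Theorem 4.3 gives the bound $1$. This is the actual Novikov–Shubin number of a closed hyperbolic $3$-manifold [LL].

(c) *A non-empty fixed set is not enough.* Let $Y$ be one of the manifolds of [FW], and reflect the second factor of $Y\times S^1$. The fixed set consists of two copies of $Y$, and the extended cohomology of $Y\times S^1$ vanishes.

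**5.7. Question.** Does Theorem 4.3 hold for commuting involutions that are not reflections? The proof of Proposition 3.2 depends on the fact that walls separate, and it does not cover that case.
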